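\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hardy-Rellich constants on lattices]{Hardy-Rellich constants on lattices:\\ complete asymptotics, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
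Let $\Cc_{m,d}$ be the best constant in the $m$-th order Hardy-Rellich inequality on $\Z^d$. For fixed $m$, three terms of its expansion as $d\to\infty$ are known. We obtain the expansion to every order, with remainders that are uniform over all $m$ for which the inequality holds. In particular, for an explicit combination $\Lambda_{m,d}$ of three lattice Green integrals,
$$\frac{\Lambda_{m,d}}{\Cc_{m,d}}-1\asymp \frac{m^2}{2^m d}$$
with absolute constants. This yields a closed formula for $\Cc_{m,d}$ with relative error $O(1/d)$ for all $m$, and shows that $\Cc_{m,d}\sim(2d)^m$ if and only if $m=o(\sqrt d)$. Apart from finitely many pairs $(m,d)$, the extremal exists and is unique up to a factor. Fractional orders are covered as well. One ingredient is a lattice Hardy-Rellich inequality with the sharp Euclidean constant and the shifted weight $(|n|^2+3d/4)^{-m}$.
\end{abstract}
\maketitle

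\section{Introduction}

Hardy's inequality began as a statement about sequences \cite{H}: if $u$ is finitely supported and $u_0=0$, then
$$\sum_{n\ge1}|u_n-u_{n-1}|^2\ge\frac14\sum_{n\ge1}\frac{u_n^2}{n^2}.$$
The half-line is by now well understood. Keller-Pinchover-Pogorzelski \cite{KPP} found an optimal weight in the first order case, Huang-Ye \cite{HY1} found the sharp constants of all orders, and \v Stampach-Wac\l awek \cite{SW} found optimal weights of all orders.

\medskip
Much less is known on $\Z^d$. Let $\Ec(\Z^d)$ be the space of finitely supported real functions with $u(0)=0$, and put
$$\Delta u(n)=\sum_{j=1}^d\big[2u(n)-u(n-e_j)-u(n+e_j)\big],\qquad Q_m(u)=\la u,\Delta^m u\ra .$$
Here $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\ell^2(\Z^d)$. Thus $Q_m(u)=\|\Delta^{m/2}u\|^2$ for even $m$ and $Q_m(u)=\|\nabla\Delta^{(m-1)/2}u\|^2$ for odd $m$. We study the best constant $\Cc_{m,d}$ in
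\begin{align}\label{HR}
Q_m(u)\ge \Cc_{m,d}\sum_{n\ne0}\frac{u(n)^2}{|n|^{2m}},\quad\forall\;u\in\Ec(\Z^d).
\end{align}
For real $0<m<d/2$, the best constant of the corresponding inequality in $\R^d$ is \cite{He,Y}
$$A_{m,d}=4^m\,\frac{\Gamma\big(\frac{d+2m}4\big)^2}{\Gamma\big(\frac{d-2m}4\big)^2},$$
which grows like $d^{2m}$. Gupta \cite{G1} discovered that $\Cc_{m,d}$ grows only like $d^m$. Huang-Ye \cite{HY2} and Gupta \cite{G2} then proved independently that
\begin{align}\label{lead}
\lim_{d\to\infty}\frac{\Cc_{m,d}}{(2d)^m}=1\quad\mbox{for each fixed integer } m\ge1 .
\end{align}
The most precise result so far is due to Lizama \cite{L1}, who computed the next two terms, again for fixed $m$. For instance, $\Cc_{1,d}=2d-4-\frac{20}{3d}+O(d^{-2})$. In low dimensions, Lizama \cite{L2,L3} and Alpay \cite{A} showed that $\Cc_{1,d}=A_{1,d}$ for $3\le d\le8$ and $\Cc_{1,d}<A_{1,d}$ for $d\ge9$.

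\medskip
We shall see that, for integers $m,d\ge1$, the constant $\Cc_{m,d}$ is positive exactly when
\begin{align}\label{range}
d\ge 2m+1\quad\mbox{or}\quad d=2m-1 .
\end{align}
So there are about $d/2$ inequalities in dimension $d$, and the asymptotic results above concern only those of bounded order. Our main theorem treats all of them at once, to every order in $1/d$.

Let $\mu$ be the uniform probability measure on $\T^d=[-\pi,\pi]^d$, and set
\begin{align}\label{Lambda}
\sigma(x)=2\sum_{j=1}^d(1-\cos x_j),\qquad g_s=\int_{\T^d}\sigma^{-s}d\mu,\qquad
\Lambda_{m,d}=\frac{2d}{g_{m-2}-g_{m-1}^2/g_m}.
\end{align}
The integral $g_s$ is finite if and only if $s<d/2$. We read $g_{m-1}^2/g_m$ as $0$ when $g_m=\infty$. For example, $1/\Lambda_{1,d}$ is P\'olya's return probability of the simple random walk on $\Z^d$.

\begin{thm}\label{main}
Write $\eta=m^2/d$. There are absolute constants $c,C>0$ such that, for all integers $m,d\ge1$ satisfying \eqref{range},
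\begin{align}\label{two}
c\,2^{-m}\eta\le\frac{\Lambda_{m,d}}{\Cc_{m,d}}-1\le C\,2^{-m}\eta .
\end{align}
Moreover, for each $k\ge1$ there is a bounded sequence $(b_k(m))_{m\ge1}$ of rational numbers, with $b_1(m)=(1-2^{-m})^{-1}$, such that for every $N\ge1$ and all these pairs $(m,d)$,
\begin{align}\label{all}
\Big|\frac{\Lambda_{m,d}}{\Cc_{m,d}}-1-2^{-m}\sum_{k=1}^N b_k(m)\,\eta^k\Big|\le C_N\,2^{-m}\eta^{N+1},
\end{align}
where $C_N$ depends only on $N$.
\end{thm}

The right side of \eqref{all} is $O(d^{-N-1})$ uniformly in $m$. When $m$ is proportional to $d$, the bound \eqref{two} already gives $\Cc_{m,d}$ up to an exponentially small relative error. For fixed $m$, we get the complete expansion.

\begin{cor}\label{fixed}
For each integer $m\ge1$ there are rational numbers $c_k(m)$, given by the recursion of Section \ref{secrec}, such that for every $N$
$$\Cc_{m,d}=(2d)^m\Big[1+\sum_{k=1}^N\frac{c_k(m)}{d^k}+O\big(d^{-N-1}\big)\Big]\quad\mbox{as } d\to\infty .$$
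In particular, $\displaystyle \Cc_{1,d}=2d-4-\frac{20}{3d}-\frac{253}{9d^2}+O(d^{-3})$.
\end{cor}

The next result replaces \eqref{lead} when $m$ varies with $d$. Let $I_k$ be the modified Bessel functions and $r=I_1/I_0$. For $0<\theta\le\frac12$, the equation $z(1-r(z))=\theta$ has a unique solution $z=z_\theta>0$; see Section \ref{secB}. With this $z$, define
$$\Phi(\theta)=\theta\ln\frac z\theta+\theta-z+\ln I_0(z),\qquad
a(\theta)=\frac1{2r'(z)}\Big(1-\frac{zr'(z)}{1-r(z)}\Big)^{3/2}.$$

\begin{thm}\label{closed}
As $d\to\infty$, uniformly for all integers $1\le m<d/2$,
\begin{align}\label{cf}
\Cc_{m,d}=(2d)^m\,a\Big(\frac md\Big)\,e^{-d\,\Phi(m/d)}\Big[1+O\big(d^{-1}\big)\Big].
\end{align}
For $d=2m-1$, we have $\Cc_{m,d}=2z_{1/2}^{3/2}\,(2d)^{m-1}e^{-d\,\Phi(1/2)}\big[1+O(d^{-1})\big]$. Consequently,
$$\frac{\Cc_{m,d}}{(2d)^m}\to e^{-t^2/4}\quad\mbox{if }\ d\to\infty\ \mbox{ and }\ \frac m{\sqrt d}\to t\in[0,\infty].$$
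In particular, $\Cc_{m,d}\sim(2d)^m$ if and only if $m=o(\sqrt d)$.
\end{thm}

\begin{thm}\label{ext}
For all but finitely many pairs $(m,d)$ satisfying \eqref{range}, equality in \eqref{HR} is attained by a nonzero element of the completion of $\Ec(\Z^d)$ in the norm $Q_m^{1/2}$. This extremal is unique up to a factor, and it is invariant under permutations and sign changes of the coordinates.
\end{thm}

For fixed $m$ and $d\ge d_0(m)$, the invariant branch was already singled out in \cite{L1}. The point of Theorem \ref{ext} is that the threshold does not depend on $m$. We do not compute this threshold, and we make no claim about the convergence of the series above.

\begin{rem}[Fractional orders]\label{frac}
Fix $\delta\in(0,\frac12]$. For real $m$, call $(m,d)$ \emph{admissible} if
$$\delta\le m\le \frac d2-\delta\qquad\mbox{or}\qquad \frac d2+\delta\le m\le \frac d2+1-\delta .$$
For integer $m$ and $\delta=\frac12$, this is \eqref{range}. We prove \eqref{two}, \eqref{all}, the conclusion of Theorem \ref{ext} and, when $m<d/2$, formula \eqref{cf} for all admissible pairs with $d$ large. The constants and thresholds then depend on $\delta$, and the $b_k(m)$ need not be rational.
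\end{rem}

As in \cite{KL,G1,HY2}, we use Fourier series, $\widehat f(x)=\sum_nf(n)e^{-in\cdot x}$. However, we work with the inverse of the energy. For $f\in\Ec(\Z^d)$, let
$$R(f)=\inf_{c\in\R}\int_{\T^d}|\widehat f-c|^2\sigma^{-m}d\mu .$$

\begin{lem}\label{dual}
For all real $m>0$, with suprema over nonzero elements of $\Ec(\Z^d)$,
$$R(f)=\sup_u\frac{\la f,u\ra^2}{Q_m(u)},\qquad \frac1{\Cc_{m,d}}=\sup_f\frac{R(f)}{\sum_n|n|^{2m}f(n)^2}.$$
Moreover, $\Cc_{m,d}=0$ if $m=\frac d2$ or $m\ge\frac d2+1$.
\end{lem}

Far from the origin, $R$ is controlled by the following inequality, which holds in every dimension and needs no condition at the origin.

\begin{thm}\label{shift}
Let $d\ge1$ and let $0<m<d/2$ be real. For every finitely supported $u$ on $\Z^d$,
\begin{align}\label{sh}
Q_m(u)\ge A_{m,d}\sum_{n\in\Z^d}\frac{u(n)^2}{\big(|n|^2+\frac{3d}4\big)^m},
\end{align}
and the constant $A_{m,d}$ is optimal.
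\end{thm}

Let $\phi$ and $\phi_2$ be the indicator functions of $\{|n|^2=1\}$ and $\{|n|^2=2\}$, normalized in $\ell^2$. Since $\widehat\phi=(2d-\sigma)/\sqrt{2d}$, minimizing over $c$ gives
$$R(\phi)=1/\Lambda_{m,d}.$$
For admissible pairs $R$ is a quadratic form, and we write $R(\cdot,\cdot)$ for its bilinear form. The proofs rest on four estimates.

\begin{prop}\label{key}
There is an integer $K_0\ge2$ such that the following hold for all admissible $(m,d)$ with $d$ large, all $f\in\Ec(\Z^d)$ and all integers $K\ge1$, where $\Lambda=\Lambda_{m,d}$:
\begin{align}
\Lambda R(f)&\le 2^{-m}\sum_n|n|^{2m}f(n)^2 &&\mbox{if }\ {\rm supp}\,f\subset\{|n|^2>K_0\};\label{far}\\
\Lambda R(f)&\le\Big(1-\frac{cm}d\Big)\|f\|^2 &&\mbox{if }\ {\rm supp}\,f\subset\{|n|=1\},\ f\perp\phi;\label{gap}\\
\Lambda R(f)&\le C_K(1+\eta)^{K-1}\|f\|^2 &&\mbox{if }\ {\rm supp}\,f\subset\{|n|^2\le K\};\label{near}\\
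\Lambda R(\phi,\phi_2)&\ge c\sqrt\eta .\label{coup}
\end{align}
\end{prop}

In what follows, the positive constants $c$, $C$, $K_0$, those implied by $O(\cdot)$ and $\asymp$, and the meaning of ``$d$ large'' may depend on $\delta$ and on auxiliary data such as $K$ or $N$. They never depend on $m$ or $d$.

\medskip
The argument has three ingredients.
\begin{itemize}
\item Quotients of Riesz kernels are known to give Hardy weights; see \cite{BDK,CR}, and Hake-Keller-Pogorzelski \cite{HKP} for $m\le1$ on $\Z^d$. We bound these quotients at every point and for every order, through a monotonicity property of the lattice heat kernel. This gives Theorem \ref{shift}.
\item Concentration on the torus was used in \cite{HY2} for the uniform measure. We use it for the measure $\sigma^{-m}d\mu$, which is a mixture of product measures. The mixing parameter concentrates, uniformly in $m$.
\item For small $\eta$ we follow Lizama \cite{L1} in taking a Schur complement onto $\{|n|=1\}$ and using the symmetries of the lattice. We apply this to the inverse operator, where the expansion can be iterated indefinitely with control of the dependence on $m$.
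\end{itemize}

\medskip
Section 2 contains the duality and the facts on Bessel functions and concentration. Theorem \ref{shift} and Proposition \ref{key} are proved in Section 3, and the remaining results in Section 4.

\section{Preliminaries}

\subsection{Proof of Lemma \ref{dual}}
As $u(0)=0$, we have $\la f,u\ra=\int(\widehat f-c)\overline{\widehat u}\,d\mu$ for every $c$. Also $Q_m(u)=\int\sigma^m|\widehat u|^2d\mu$. Hence $S:=\sup_u\la f,u\ra^2/Q_m(u)\le R(f)$ by the Cauchy-Schwarz inequality.

Conversely, let $S<\infty$. The Riesz representation theorem gives $\Psi\in L^2(\sigma^md\mu)$ with $\Psi(-x)=\overline{\Psi(x)}$ and $\int\sigma^m|\Psi|^2d\mu=S$, such that $\la f,u\ra=\int\sigma^m\Psi\overline{\widehat u}\,d\mu$ on $\Ec(\Z^d)$. The integrable function $\widehat f-\sigma^m\Psi$ then has vanishing Fourier coefficients at all $n\ne0$, so it is a real constant. Thus $R(f)\le S$. The formula for $1/\Cc_{m,d}$ follows by exchanging the suprema over $f$ and $u$.

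If $m\ge\frac d2+1$, then $R(\one_{e_1}-\one_{-e_1})=\infty$, so $\Cc_{m,d}=0$. Next, let $F\in C_c^\infty(\R^d)$ and $u_L(n)=F(n/L)$. By Poisson summation, $\widehat{u_L}(x)-L^d\widehat F(Lx)$ is smaller than any power of $1/L$, uniformly on $[-\pi,\pi]^d$. Hence
\begin{align}\label{scal}
\lim_{L\to\infty}L^{2m-d}Q_m(u_L)=(2\pi)^{-d}\int_{\R^d}|x|^{2m}|\widehat F(x)|^2dx .
\end{align}
If $m=\frac d2$ and $F=1$ near $0$, then $Q_m(u_L-\one_0)$ stays bounded, while $\sum_{n\neq0}u_L(n)^2|n|^{-d}\to\infty$. So again $\Cc_{m,d}=0$. \qed

\subsection{Bessel functions}\label{secB}
We use the standard properties of $I_k$ in \cite[Chapter 10]{DLMF}. The kernel of $e^{-z\Delta/2}$ is $p_z(n)=\prod_je^{-z}I_{|n_j|}(z)$. For $0<s<d/2$, the kernel of $\Delta^{-s}$ is therefore
\begin{align}\label{G}
G_s(n)=\int_{\T^d}e^{in\cdot x}\sigma^{-s}d\mu=\frac{2^{-s}}{\Gamma(s)}\int_0^\infty z^{s-1}p_z(n)\,dz>0,\qquad G_s(0)=g_s .
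\end{align}
The first lemma is proved by comparison in a Riccati equation, a usual method for Bessel quotients; see for instance \cite{RS}.

\begin{lem}\label{mono}
Let $a_n=\frac12\big(|n|^2+\frac{3d}4\big)$ and $\bar p_z(n)=z^{-d/2}e^{-a_n/z}$. Then $p_z(n)/\bar p_z(n)$ is nonincreasing in $z>0$.
\end{lem}

\begin{proof}
Fix an integer $k\ge0$. By Bessel's equation, $y=zI_k'/I_k$ satisfies $zy'+y^2=z^2+k^2$. Let $\alpha=\frac{k^2}2+\frac38$ and $Y=z-\frac12+\frac\alpha z$. Then
$$zY'+Y^2=z^2+k^2+\Big(1-\frac\alpha z\Big)^2 .$$
Hence $z(Y-y)'\ge-(Y+y)(Y-y)$. As $Y>y$ near $0$, we get $Y>y$ on $(0,\infty)$. Summing over the coordinates,
$$z\partial_z\ln p_z(n)\le-\frac d2+\frac{a_n}z=z\partial_z\ln\bar p_z(n).\qedhere$$
\end{proof}

Let $\mu_z$ be the probability measure on $[-\pi,\pi]$ proportional to $e^{z\cos x}dx$. The mean of $\cos kx$ under $\mu_z$ is $r_k=I_k/I_0$, and $0<r_k\le r_1=r<1$ for $k\ge1$. The recurrence relation gives $r_2=1-2r/z$. Therefore
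\begin{align}\label{r}
r<\frac z2,\qquad \int\sin^2x\,d\mu_z=\frac rz,\qquad r'=\Var_{\mu_z}(\cos x)=1-\frac rz-r^2>0 .
\end{align}
Since $r_k'=\Cov_{\mu_z}(\cos kx,\cos x)$ and $|\cos kx-\cos ky|\le k^2|\cos x-\cos y|$, we also have
\begin{align}\label{rk}
|r_k'|\le k^2r' .
\end{align}

Put $\Theta(z)=z(1-r(z))$ and $w=z\Theta'$. Then $\Theta(0)=0$, $\Theta'(0)=1$, and \eqref{r} gives
\begin{align}\label{Th}
w=z(1-2\Theta)+\Theta^2,\qquad \Theta(1)>\tfrac12 .
\end{align}
So $\Theta'>0$ wherever $\Theta\le\frac12$. It follows that $z_\theta$ is well defined for $0\le\theta\le\frac12$, that $z_*:=z_{1/2}<1$, and that $\Theta>\frac12$ on $(z_*,\infty)$. Moreover $z_\theta\asymp r(z_\theta)\asymp\theta$. Fix $\bar z\in(z_*,1)$ with $\Theta'>0$ on $[0,\bar z]$. Finally, $\Theta=\frac12+O(1/z)$ at infinity, so $\Theta$ is bounded and $|w|\le C\Theta$ on $(0,\infty)$.

\subsection{Concentration}
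For $0<m<d/2$, let $\nu_m$ be the probability measure on $(0,\infty)$ proportional to $z^{m-1}(e^{-z}I_0(z))^ddz$. As in \eqref{G},
\begin{align}\label{mix}
g_m^{-1}\sigma^{-m}d\mu=\int_0^\infty\mu_z^{\otimes d}\,d\nu_m(z).
\end{align}
We write $\E_m$ and $\Var_m$ for the mean and the variance under $\nu_m$. Integrating $\sigma$ against \eqref{mix} gives
\begin{align}\label{rec}
g_{m-1}=2d\,g_m\,\E_m(1-r).
\end{align}

\begin{lem}\label{conc}
Let $\delta\le m\le\frac d2-\delta$, $\theta=m/d$ and $v(\theta)=w(z_\theta)$. Let $F$ be a fixed bounded smooth function on $[0,\infty)$, and write $F=\widetilde F\circ\Theta$ on $[0,\bar z]$. Then, for each fixed $1\le p<\infty$,
\begin{align}
\|F-F(z_\theta)\|_{L^p(\nu_m)}&\le C\sqrt{\theta/d},\label{c1}\\
\E_mF&=\widetilde F(\theta)+\frac{v(\theta)}{2d}\widetilde F''(\theta)+O\Big(\frac\theta{d^2}\Big).\label{c2}
\end{align}
In particular, $\E_mF=F(z_\theta)+O(\theta/d)$ and $\|r\|_{L^p(\nu_m)}\le C\theta$.
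\end{lem}

\begin{proof}
Write $d\nu_m=\varrho(z)\,dz/z$ and $\xi=\Theta-\theta$, so that $z\varrho'/\varrho=-d\cdot\xi$. On $[z_*,\infty)$ this is at most $-\delta-d(\Theta-\frac12)<0$. Fix $z'\in(z_*,\bar z)$. Then $\varrho(z')\ln(z'/z_*)\le1$, and $\varrho(z)\le\varrho(z')e^{-cd}(z/\bar z)^{-\delta}$ for $z\ge\bar z$. Hence
$$\nu_m\big((\bar z,\infty)\big)\le Ce^{-cd}.$$
As $\theta\ge\delta/d$, this region is negligible for all the bounded functions below.

Since $\varrho$ vanishes at $0$ and $\infty$, integration by parts gives
\begin{align}\label{stein}
\E_m\xi=0,\qquad \E_m\xi^k=\frac{k-1}d\,\E_m\big(\xi^{k-2}w\big)\quad(k\ge2).
\end{align}
For even $p$, we use $|w|\le C(\theta+|\xi|)$ and H\"older's inequality to get $\|\xi\|_p^2\le Cd^{-1}(\theta+\|\xi\|_p)$. Thus $\|\xi\|_p\le C\sqrt{\theta/d}$. On $[0,\bar z]$ we have $F=\widetilde F(\theta+\xi)$. This gives \eqref{c1} and, since $\E_m\xi=0$, also $\E_mF=F(z_\theta)+O(\theta/d)$. Apply these two facts to $w$. By \eqref{stein},
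$$\E_m\xi^2=\frac{v(\theta)}d+O\Big(\frac\theta{d^2}\Big),\qquad \E_m\xi^3=\frac2d\,\E_m\big[\xi(w-v(\theta))\big]=O\Big(\frac\theta{d^2}\Big).$$
As $\E_m\xi^4=O(\theta^2/d^2)$, Taylor's formula of order three gives \eqref{c2}.
\end{proof}

\begin{lem}\label{gm}
Let $\gamma_s=(2d)^sg_s$. For $\delta\le m\le\frac d2-\delta$, $\theta=m/d$ and $d$ large,
$$\gamma_m=\Big(\frac{1-r(z_\theta)}{\Theta'(z_\theta)}\Big)^{1/2}e^{d\,\Phi(\theta)}\Big[1+O\big(d^{-1}\big)\Big].$$
Moreover, $\Phi(\theta)\asymp\theta^2$ on $(0,\frac12]$ and $\Phi(\theta)=\theta^2/4+O(\theta^3)$.
\end{lem}

\begin{proof}
Let $q(\theta)=1-r(z_\theta)=\theta/z_\theta$. Differentiation shows that $\Phi(\theta)=-\int_0^\theta\ln q$. Since $-\ln q\asymp\theta$ and $q=1-\theta/2+O(\theta^2)$, the claims on $\Phi$ follow. By \eqref{rec} and \eqref{c2},
$$\ln\gamma_s-\ln\gamma_{s-1}=-\Big[\ln q+\frac{vq''}{2dq}\Big]\Big(\frac sd\Big)+O\big(d^{-2}\big),\qquad \delta\le s\le\frac d2-\delta .$$
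We have $\gamma_{-1}=\gamma_0=1$, so $\ln\gamma_1=O(1/d)$. As $\ln\gamma_s$ is convex in $s$, it is $O(1/d)$ on $[-1,1]$. Sum the above relation over $s=m,m-1,\dots$, as long as $s\ge\delta$. The trapezoidal rule gives
$$\ln\gamma_m=d\,\Phi(\theta)-\frac12\ln q(\theta)-\frac12\int_0^\theta\frac{vq''}q+O\big(d^{-1}\big).$$
Now $1/v=(\ln z_\theta)'=(q-\theta q')/(\theta q)$. Hence $-vq''/q=\big(\ln(q-\theta q')\big)'$ and $q-\theta q'=q^2/\Theta'(z_\theta)$. This proves the lemma.
\end{proof}

\section{Key estimates}

For admissible pairs, the definition of $R$ reads
\begin{align}\label{Rform}
R(f)=g_m\Var(\widehat f\,)\ \mbox{ if } m<\frac d2,\qquad R(f)=\int_{\T^d}|\widehat f-\widehat f(0)|^2\sigma^{-m}d\mu\ \mbox{ if } m>\frac d2,
\end{align}
where the variance is taken under the probability measure \eqref{mix}. We keep the notation $\theta=m/d$, so that $\eta=d\,\theta^2$.

\subsection{Proof of Theorem \ref{shift}}
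Let $\beta=(d-2m)/4$ and fix $n$. For $s<d/2$ we have $\int_0^\infty z^{s-1}\bar p_z(n)dz=a_n^{s-d/2}\Gamma(\frac d2-s)$. Apply Chebyshev's integral inequality, for the finite measure $z^{\beta-1}\bar p_z(n)dz$, to the increasing function $z^m$ and the nonincreasing function of Lemma \ref{mono}. We obtain
$$\frac{\int_0^\infty z^{m+\beta-1}p_z(n)dz}{\int_0^\infty z^{\beta-1}p_z(n)dz}\le\frac{\int_0^\infty z^{m+\beta-1}\bar p_z(n)dz}{\int_0^\infty z^{\beta-1}\bar p_z(n)dz}=a_n^m\,\frac{\Gamma(\beta)}{\Gamma(\beta+m)} .$$
By \eqref{G}, this says that $G_{m+\beta}(n)/G_\beta(n)\le A_{m,d}^{-1}(|n|^2+\frac{3d}4)^m$. The semigroup property and Tonelli's theorem give $G_m*G_\beta=G_{m+\beta}$. So Schur's test with the positive function $G_\beta$ yields, for finitely supported $f$,
\begin{align}\label{shd}
\int_{\T^d}|\widehat f|^2\sigma^{-m}d\mu=\sum_{n,n'}G_m(n-n')f(n)f(n')\le\frac1{A_{m,d}}\sum_n\Big(|n|^2+\frac{3d}4\Big)^mf(n)^2 .
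\end{align}
Taking $f=(|n|^2+\frac{3d}4)^{-m}u$ in $\la f,u\ra^2\le Q_m(u)\int|\widehat f|^2\sigma^{-m}d\mu$ gives \eqref{sh}.

By \eqref{scal} and Fatou's lemma, any constant that is valid in \eqref{sh} is valid in the Euclidean inequality. Hence $A_{m,d}$ is optimal. \qed

\subsection{Proof of \eqref{far}}
We claim that, for all admissible pairs with $d\ge2$,
\begin{align}\label{glob}
R(f)\le(cd)^{-2m}\sum_n\big(|n|^2+d\big)^mf(n)^2 .
\end{align}

Let $m<d/2$, so that $\beta\ge\delta/2$ and $\beta+m\ge d/4$. We have $\Gamma'(s)/\Gamma(s)\ge\ln s-1/s$, and the mean of $\ln s$ over $[\beta,\beta+m]$ is at least $\ln(\beta+m)-1$. Hence $A_{m,d}\ge(cd)^{2m}$, and \eqref{glob} follows from \eqref{shd}.

Let $m>d/2$. On each ray from the origin in $[-\pi,\pi]^d$, apply the classical weighted Hardy inequality
$$\int_0^\ell|h(t)-h(0)|^2t^{d-1-2m}dt\le\frac4{(2m-d)^2}\int_0^\ell|h'(t)|^2t^{d+1-2m}dt .$$
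Since $\frac4{\pi^2}|x|^2\le\sigma\le|x|^2$, this gives
$$R(f)\le\delta^{-2}\Big(\frac{\pi^2}4\Big)^m\int_{\T^d}|\nabla\widehat f|^2\sigma^{1-m}d\mu .$$
Here $\delta\le m-1\le\frac d2-\delta$. We apply \eqref{shd} of order $m-1$ to the functions $n_jf(n)$ and sum over $j$. As $d^2\le C^m$, we get \eqref{glob} again.

Lemma \ref{dual} and \eqref{glob}, together with $\Cc_{1,1}=\frac14$, show that for integers $\Cc_{m,d}>0$ exactly in the range \eqref{range}.

Finally, $1=\la\phi,\phi\ra^2\le R(\phi)Q_m(\phi)$ gives $\Lambda\le Q_m(\phi)\le(4d)^m$. Therefore
$$\Lambda R(f)\le\sum_n\Big(\frac Cd+\frac C{|n|^2}\Big)^m|n|^{2m}f(n)^2,$$
and \eqref{far} holds once $d$ and $K_0$ are at least $4C$. \qed

\subsection{Proof of \eqref{gap}}
If $f$ is supported in $\{|n|=1\}$, then $\widehat f=\sum_j(\alpha_j\cos x_j+i\beta_j\sin x_j)$, where $\alpha,\beta\in\R^d$ and $|\alpha|^2+|\beta|^2=2\|f\|^2$. The condition $f\perp\phi$ means $\sum_j\alpha_j=0$.

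Let $m<d/2$. Conditioning on $z$ in \eqref{mix} and using \eqref{r},
$$\frac{R(f)}{g_m}=|\alpha|^2\,\E_mr'+|\beta|^2\,\E_m\frac rz+\Big(\sum_j\alpha_j\Big)^2\Var_m(r).$$
Below, functions of $z$ are evaluated at $z_\theta$. Applying \eqref{c2} to $r$ and $r^2$, we get
$$d\,\Var_m(r)=\frac{zr'^2}{\Theta'}+O(\theta/d).$$
Since $\Theta'=1-r-zr'$, the choice $f=\phi$ gives
\begin{align}\label{Lg}
\frac1{\Lambda g_m}=\frac{2r'(1-r)}{\Theta'}+O\Big(\frac\theta d\Big)\asymp1 .
\end{align}
For $f\perp\phi$ we have instead $R(f)/g_m\le\big[2\max(r',r/z)+O(\theta/d)\big]\|f\|^2$. By \eqref{r},
$$\frac{r'(1-r)}{\Theta'}-r'=\frac{zr'^2}{\Theta'},\qquad \frac{r'(1-r)}{\Theta'}-\frac rz=\frac{(z-2r)+r^2(1-z)}{z\Theta'} .$$
Both differences are at least $c\theta$, because $2r<z\le z_*<1$. This proves \eqref{gap} for $m<d/2$.

Let $m>d/2$. By \eqref{rec} and Lemma \ref{conc}, $\Lambda g_{m-1}=1/\E_{m-1}(1-r)\le C$. As $\sigma=\sum_j|e^{ix_j}-1|^2$,
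\begin{align}\label{one}
\Lambda\int_{\T^d}|e^{ix_j}-1|^2\sigma^{-m}d\mu=\frac{\Lambda g_{m-1}}d\le\frac Cd .
\end{align}
For $f\perp\phi$, the symmetries of $\sigma$ give
$$R(f)=\int_{\T^d}\Big\{|\alpha|^2\big[(1-\cos x_1)^2-(1-\cos x_1)(1-\cos x_2)\big]+|\beta|^2\sin^2x_1\Big\}\sigma^{-m}d\mu .$$
The expression in braces is at most $2\|f\|^2|e^{ix_1}-1|^2$. So $\Lambda R(f)\le Cd^{-1}\|f\|^2$, which implies \eqref{gap}. \qed

\subsection{Proof of \eqref{near}}
Let $m>d/2$. There are at most $(2d+1)^K$ points with $|n|^2\le K$, and $|e^{-in\cdot x}-1|\le\sum_j|n_j||e^{ix_j}-1|$. By the Cauchy-Schwarz inequality and \eqref{one}, $\Lambda R(f)\le Cd^{K-1}\|f\|^2$. This suffices, since $\eta\ge d/4$.

Let $m<d/2$. By \eqref{Rform} and \eqref{Lg}, we have to bound $\Var(\widehat f\,)$. It is the mean of the conditional variance given $z$, plus the variance of the conditional mean. Put $S(n)=\{j:n_j\ne0\}$ and $r_n=\prod_jr_{|n_j|}$.

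Under $\mu_z^{\otimes d}$, the functions $e^{-in\cdot x}$ have covariance matrix $r_{n-n'}-r_nr_{n'}$. An entry vanishes if $S(n)\cap S(n')=\emptyset$. Otherwise, its modulus is at most $r^{k+l}$, where
$$k=|S(n)\setminus S(n')|\le K-1,\qquad l=|S(n')\setminus S(n)|\le K-1 .$$
Given $n$, $k$ and $l$, there are at most $Cd^l$ such points $n'$. Schur's test with the weight $d^{-|S(n)|/2}$ bounds the norm of the matrix by
$$C\sum_{k,l=0}^{K-1}d^l\,r^{k+l}\,d^{(k-l)/2}\le C(1+d\,r^2)^{K-1}.$$
By Lemma \ref{conc}, the mean of this bound is at most $C(1+\eta)^{K-1}$.

The conditional mean is $\sum_nf(n)r_n(z)$. Its variance is at most $\|f\|^2\sum_n\E_m|r_n-r_n(z_\theta)|^2$. If $|S(n)|=s\ge1$, then \eqref{rk} gives
$$|r_n(z)-r_n(z_\theta)|\le K\max\big(r(z),r(z_\theta)\big)^{s-1}|r(z)-r(z_\theta)| .$$
By Lemma \ref{conc}, the square of the right side has mean $O(\theta^{2s-1}/d)$. There are $O(d^s)$ such points, so they contribute $O(\theta\eta^{s-1})$. As $s\le K$, this proves \eqref{near}. \qed

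\medskip
Similarly, the squared mean of $\widehat f$ is at most $\|f\|^2\sum_n\E_mr_n^2\le C(1+\eta)^K\|f\|^2$. So for $\delta\le m\le\frac d2-\delta$ and every $f$ supported in $\{|n|^2\le K\}$, the origin included,
\begin{align}\label{near2}
\int_{\T^d}|\widehat f|^2\sigma^{-m}d\mu\le Cg_m(1+\eta)^K\|f\|^2 .
\end{align}

\subsection{Proof of \eqref{coup}}
We have
$$\widehat\phi=\frac2{\sqrt{2d}}\sum_j\cos x_j,\qquad \widehat{\phi_2}=\frac4{\sqrt{2d(d-1)}}\sum_{i<j}\cos x_i\cos x_j .$$
Let $m<d/2$. Given $z$, the covariance of these two functions is $4\sqrt{d-1}\,rr'$. Their conditional means both increase with $z$, and so have nonnegative covariance. Hence
$$R(\phi,\phi_2)\ge4\sqrt{d-1}\,g_m\,\E_m(rr').$$
Since $\E_m(rr')\ge c\theta$ by Lemma \ref{conc}, \eqref{coup} follows from \eqref{Lg}. For $m>d/2$, we use \eqref{Rform}, \eqref{mix} and \eqref{rec} to get
$$R(\phi,\phi_2)=\sqrt{d-1}\int_{\T^d}(1-\cos x_1\cos x_2)\sigma^{1-m}d\mu=\sqrt{d-1}\,g_{m-1}\E_{m-1}(1-r^2)\ge\frac{\sqrt{d-1}}\Lambda .$$
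This proves \eqref{coup}. In both cases, the formulas show that $R(\phi,\phi_2)>0$ for every $d\ge2$. \qed

\section{Uniform asymptotics of the Hardy-Rellich constants}

Let $W$ be multiplication by $|n|^{-2m}$, with $W(0)=0$. By \eqref{glob}, the formula
$$\la y,Ty\ra=(2d)^mR(W^{1/2}y)$$
defines a bounded nonnegative operator $T$ on $\ell^2(\Z^d)$. It commutes with permutations and sign changes of the coordinates, and the word \emph{invariant} refers to this group. By Lemma \ref{dual},
$$E:=\|T\|=\frac{(2d)^m}{\Cc_{m,d}},\qquad \lambda:=\la\phi,T\phi\ra=\frac{(2d)^m}{\Lambda_{m,d}},\qquad \frac{\Lambda_{m,d}}{\Cc_{m,d}}-1=\frac{E-\lambda}\lambda .$$
Let $\Pi_0$ and $\Pi$ be multiplication by the indicators of $\{0\}$ and $\{|n|=1\}$, and set
$$D=(I-\Pi)T(I-\Pi),\qquad X=(I-\Pi)T\Pi,\qquad V=(I-\Pi)W .$$
Note that $0\le V\le2^{-m}$. The only invariant functions in the range of $\Pi$ are the multiples of $\phi$. So $\phi$ is an eigenvector of $\Pi T\Pi$, and for large $d$ we have $\|\Pi T\Pi\|=\lambda$ by \eqref{gap}.

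\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: the lower bound.} Since $T^2\le ET$, we have $E\lambda\ge\|T\phi\|^2\ge\lambda^2+\la\phi_2,T\phi\ra^2$. Thus
$$\frac{E-\lambda}\lambda\ge2^{-m}\big[\Lambda R(\phi,\phi_2)\big]^2 .$$
For large $d$, \eqref{coup} gives the lower bound in \eqref{two}. We also see that $0<\Cc_{m,d}<\Lambda_{m,d}$ for every pair in \eqref{range} with $d\ge2$, while $\Cc_{1,1}=\frac14$ and $\Lambda_{1,1}=1$. Finitely many integer pairs can therefore be absorbed in the constants. From now on, $(m,d)$ is admissible and $d$ is large.

\medskip
\emph{Step 2: the range $\eta\ge\eta_0$.} Here $\eta_0\in(0,1]$ is a constant depending only on $\delta$, chosen in Steps 3 and 4. For an orthogonal projection $\Pi'$ we have $\|\Pi'T\Pi'\|=\|T^{1/2}\Pi'T^{1/2}\|$, and this quantity is subadditive in $\Pi'$. Hence \eqref{far} and \eqref{near} give
\begin{align}\label{Dn}
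0\le E-\lambda\le\|D\|\le\lambda\Big[2^{-m}+C\sum_{k=2}^{K_0}k^{-m}(1+\eta)^{k-1}\Big]\le C\lambda\,2^{-m}(1+\eta).
\end{align}
In the last step we used $\eta\le m$. For $\eta\ge\eta_0$, this proves the upper bound in \eqref{two}. It also proves \eqref{all} in this range for any bounded coefficients $b_k(m)$, since $\eta^k\le C\eta^{N+1}$ for $k\le N$.

\medskip
\emph{Step 3: expansion of the Green operator.} Let now $\eta\le\eta_0$, and put $\tau=\sqrt\eta$. Note that $d^{-1/2}\le\tau/\delta$. Call $f$ \emph{local} if it is supported in $\{|n|^2\le K\}$, with $K$ independent of $m$ and $d$.

Let $P=I-\Delta/(2d)$ be the transition operator of the simple random walk. A point $n$ has at most $2d$ neighbours of larger $\ell^1$ norm, and at most $|n|_1\le|n|^2$ neighbours of smaller $\ell^1$ norm. Splitting $P$ accordingly and using the Cauchy-Schwarz inequality, we get
\begin{align}\label{P}
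\|Pf\|\le Cd^{-1/2}\|f\|\quad\mbox{for local } f .
\end{align}
For fixed $J\ge1$, define
$$L=(I-P)^{-m}-I,\qquad L_J=\sum_{j=1}^{J-1}\binom{m+j-1}jP^j .$$
By Taylor's formula, for $-1\le t<1$,
$$\Big|(1-t)^{-m}-\sum_{j=0}^{J-1}\binom{m+j-1}jt^j\Big|\le Cm^J|t|^J\big[1+(1-t)^{-m-J}\big].$$
Take $t=1-\sigma/(2d)$, and apply \eqref{near2} of order $2m+2J$ to the local function $P^Jf$. This is allowed because $m\le\sqrt d$, and $\gamma_{2m+2J}\le C$ by Lemma \ref{gm}. With \eqref{P}, we obtain
$$\|(L-L_J)f\|\le Cm^J\|P^Jf\|\le C\tau^J\|f\|\quad\mbox{for local } f .$$

If $f(0)=0$, then $R(f)=\la f,G_m*f\ra-(G_m*f)(0)^2/g_m$ by \eqref{Rform}. In other words, $(2d)^mR(f)=\la f,(I+B)f\ra$, where we set
$$B=L-\gamma_m^{-1}L\Pi_0L,\qquad B_J=L_J-\gamma_m^{-1}L_J\Pi_0L_J .$$
The operator $B_J$ maps local functions to local functions. Since $\gamma_m\ge1$ by Jensen's inequality, we have for local $f$
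\begin{align}\label{B}
\begin{split}
&Tf=Wf+W^{1/2}BW^{1/2}f,\\
&\|Bf\|+\|B_Jf\|\le C\tau\|f\|,\qquad \|(B-B_J)f\|\le C\tau^J\|f\| .
\end{split}
\end{align}
In particular, $\lambda=1+O(\tau)$, and $X=V^{1/2}B\Pi$ has norm $O(2^{-m/2}\tau)$.

Split $\ell^2$ along $\{|n|^2\le K_0\}$ and its complement. By \eqref{B}, the first diagonal block of $D$ is $V+O(\tau)$, and the off-diagonal blocks are $O(\tau)$. By \eqref{far}, the second diagonal block has norm at most $2^{-m}\lambda$. Hence $\|D\|\le2^{-m}+C\tau$. Also $\lambda\le E\le\max(\lambda,\|D\|)+\|X\|$. As $m\ge\delta$, for $\eta_0$ small we conclude that
\begin{align}\label{sep}
E=1+O(\tau),\qquad E-\|D\|\ge c,\qquad E-\|V\|\ge c,\qquad\lambda\ge\tfrac12 .
\end{align}

\medskip
\emph{Step 4: the Schur complement.} The operator $T-D$ has finite rank, so $E$ is an eigenvalue of $T$ by \eqref{sep}. On the range of $\Pi$, let
$$M=\Pi T\Pi+X^*(E-D)^{-1}X .$$
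Then $E-M$ is the Schur complement of $E-T\ge0$. So $E$ is the largest eigenvalue of $M$, and $f\mapsto f+(E-D)^{-1}Xf$ maps $\ker(E-M)$ onto $\ker(E-T)$.

Put $U=V(E-V)^{-1}$, so that $\|U\|\le C2^{-m}$. For $J\ge2$ and a unit vector $f$ in the range of $\Pi$, consider the local function
$$y=V^{1/2}(E-V)^{-1}\sum_{j=0}^{J-2}B_J(UB_J)^jf .$$
We have $Dy=Vy+V^{1/2}BV^{1/2}y$. By \eqref{B} and telescoping,
$$(E-D)y=V^{1/2}\Big[\sum_{j=0}^{J-2}B_J(UB_J)^jf-\sum_{j=1}^{J-1}B(UB_J)^jf\Big]=Xf+O\big(2^{-m/2}\tau^J\big)$$
in $\ell^2$. Apply $(E-D)^{-1}$ and take the scalar product with $Xf=V^{1/2}Bf$. This gives
\begin{align}\label{M}
\la f,Mf\ra=\la f,Tf\ra+\sum_{j=1}^{J-1}\la f,B_J(UB_J)^jf\ra+O\big(2^{-m}\tau^{J+1}\big).
\end{align}

Take first $J=2$, for which $B_2f=mPf+O(\tau^2)$. The function $Pf$ lives on the origin, on the points $\pm2e_j$, and on $\{|n|^2=2\}$. We have $U(0)=0$, and the points $\pm2e_j$ carry squared norm $(2d)^{-2}$. Summing over unordered pairs of orthogonal unit vectors $e,e'\in\Z^d$,
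$$\sum_{|n|^2=2}Pf(n)^2=\frac1{4d^2}\sum_{\{e,e'\}}\big(f(e)+f(e')\big)^2=\frac{1+\la f,\phi\ra^2}{2d}+O\big(d^{-2}\big).$$
Therefore
\begin{align}\label{M2}
\la f,Mf\ra=\la f,Tf\ra+\frac{\eta\,\big(1+\la f,\phi\ra^2\big)}{2(2^mE-1)}+O\big(2^{-m}\tau^3\big).
\end{align}
By symmetry, $\phi$ is an eigenvector of $M$. We know that $\la f,Tf\ra\le\lambda$. So for $\eta_0$ small, \eqref{M2} gives $\la f,Mf\ra<\la\phi,M\phi\ra$ for all unit vectors $f\perp\phi$. This fixes $\eta_0$, and shows that
\begin{align}\label{ker}
\ker(E-M)=\R\phi .
\end{align}
Taking $f=\phi$ in \eqref{M2} and \eqref{M}, we arrive at
\begin{align}
2^m(E-\lambda)&=\frac\eta{1-2^{-m}}+O(\tau^3),\label{E1}\\
2^m(E-\lambda)&=2^m\sum_{j=1}^{J-1}\la\phi,B_J(UB_J)^j\phi\ra+O(\tau^{J+1}).\label{EJ}
\end{align}
The first relation completes the proof of \eqref{two}.

\medskip
\emph{Step 5: all orders.} Call a function of $m\ge\delta$ a \emph{coefficient} if it is bounded, and rational at the integers. Let $\Rc_N$ be the set of functions of $(m,d)$ of the form
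$$\sum_{k=0}^N\alpha_k(m)\eta^k+O(\eta^{N+1})\qquad(\eta\le\eta_0,\ d\mbox{ large}),$$
where the $\alpha_k$ are coefficients. This set is closed under sums and products. It contains $1/F$ whenever $F\in\Rc_N$ has constant term $1$ and $F\ge\frac12$.

Let $j\ge1$, and let $F_1,\dots,F_{j-1}$ be multiplication by functions of $(|n|^2,m)$ whose values are coefficients. We claim that
\begin{align}\label{word}
m^j\la\phi,PF_1P\cdots F_{j-1}P\phi\ra
\end{align}
belongs to every $\Rc_N$ and has constant term $0$. By symmetry, \eqref{word} equals $m^j(2d)^{-j}$ times a weighted count of the walks of length $j$ from $e_1$ to $\{|n|=1\}$. The walks that use exactly $p$ directions other than the first contribute $\binom{d-1}p$ times a coefficient. Each of these $p$ directions is used at least twice, with at most one exception. If there is an exception, then the first direction is used as well. Hence $2p\le j$. So \eqref{word} is a combination of the quantities $m^jd^{-k}=m^{j-2k}\eta^k$ with $j/2\le k\le j$. Since $m^{j-2k}$ is a coefficient, the claim follows. The same argument applies to $m^j\la\one_0,P^j\one_0\ra$.

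The factors $m^{-j}\binom{m+j-1}j$ are coefficients. By Step 3, it follows in turn that $\gamma_m=1+\la\one_0,L\one_0\ra$, $\gamma_m^{-1}$, $\lambda=1+\la\phi,B\phi\ra$ and $\lambda^{-1}$ belong to every $\Rc_N$, with constant term $1$. By \eqref{E1}, $E=1+O(\eta)\in\Rc_0$.

Suppose that $E\in\Rc_{N-1}$. In operator norm,
$$2^mU=\sum_{i=0}^{N-1}(1-E)^i\,2^mV(1-V)^{-i-1}+O(\eta^N),$$
and the values of $2^mV(1-V)^{-i-1}$ are coefficients. Insert this in \eqref{EJ} with $J=2N+1$. Each term there has at least two factors $B_J$, so the total error is $O(\eta^{N+1})$. What remains is a finite sum of products of a coefficient, powers of $1-E$ and $\gamma_m^{-1}$, and one expression \eqref{word}. The last factor has constant term $0$, and the others lie in $\Rc_{N-1}$. Hence $2^m(E-\lambda)\in\Rc_N$, and so $E\in\Rc_N$.

By induction, $2^m(E-\lambda)/\lambda$ belongs to every $\Rc_N$. This is \eqref{all} for $\eta\le\eta_0$, and \eqref{E1} gives the value of $b_1$. Together with Step 2, the proof is complete. \qed

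\subsection{Proof of Theorem \ref{closed}}
Since $m^22^{-m}$ is bounded, \eqref{two} gives $\Cc_{m,d}=\Lambda_{m,d}[1+O(1/d)]$. For $m<d/2$, \eqref{Lg} and Lemma \ref{gm} give
$$\Lambda_{m,d}=(2d)^m\,\frac1{2r'}\Big(\frac{\Theta'}{1-r}\Big)^{3/2}e^{-d\,\Phi(\theta)}\Big[1+O\big(d^{-1}\big)\Big]$$
at $z=z_\theta$. This is \eqref{cf}.

If $d=2m-1$, then $\Lambda_{m,d}=(2d)^{m-1}/\gamma_{m-2}$ and $\frac{m-2}d=\frac12-\frac3{2d}$. At $z_*$ we have $1-r=1/(2z_*)$, and $\Theta'=1/(4z_*)$ by \eqref{Th}. Also $\Phi'(\frac12)=\ln(2z_*)$. Lemma \ref{gm} now gives
$$\gamma_{m-2}^{-1}=2^{-1/2}(2z_*)^{3/2}e^{-d\,\Phi(1/2)}\big[1+O(d^{-1})\big],$$
as claimed.

The last statements follow from the properties of $\Phi$ in Lemma \ref{gm}, since $a$ is bounded and $a(\theta)\to1$ as $\theta\to0$. \qed

\subsection{Proof of Theorem \ref{ext}}
Let $\mathcal H$ be the completion of $\Ec(\Z^d)$, and let $S:\mathcal H\to\ell^2$ extend $u\mapsto W^{1/2}u$. Lemma \ref{dual} says that $T=(2d)^mSS^*$. The extremals are therefore the vectors $S^*y$ with $0\ne y\in\ker(E-T)$. It suffices to show that, for $d$ large, this kernel is spanned by one nonzero invariant function. For $\eta\le\eta_0$, this follows from \eqref{ker}.

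Let $\eta\ge\eta_0$, so that $m\ge\sqrt{\eta_0d}$. Let $\Pi_\phi$ be the projection onto $\R\phi$, and write
$$T=T^{1/2}\Pi_\phi T^{1/2}+T',\qquad T'=T^{1/2}(I-\Pi_\phi)T^{1/2}.$$
By \eqref{gap} and \eqref{Dn}, for $d$ large,
$$\|T'\|\le\lambda\Big[1-\frac{cm}d+C2^{-m}(1+m)\Big]<\lambda\le E .$$
Since $T-T'$ has rank one, $E$ is a simple eigenvalue, and its eigenvector $y$ is not orthogonal to $T^{1/2}\phi$. Each symmetry maps $y$ to $\pm y$ and fixes $T^{1/2}\phi$. Hence it fixes $y$. \qed

\subsection{Proof of Corollary \ref{fixed}}\label{secrec}
By Step 5, $\Cc_{m,d}/(2d)^m=1/E$ belongs to every $\Rc_N$. This gives the expansion and the rationality of the $c_k(m)$. It remains to explain how to compute them.

Put $h=1/(2d)$. As in \cite{L1}, we view an invariant function as a family $(u_\pi)$ indexed by partitions, where $\pi$ lists the nonzero values $|n_j|$. If $\pi$ has $\ell$ parts, then
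$$(Pu)_\pi=(1-2\ell h)\,u_{\pi\cup1}+h\sum_{i=1}^\ell\big(u_{\pi+e_i}+u_{\pi-e_i}\big),$$
where $\pi\cup1$ has one more part, equal to $1$. Write $|\pi|$ for the sum of the parts. We solve
\begin{align}\label{formal}
\big((I-P)^mu\big)_\pi=\kappa\,W_\pi u_\pi\quad(\pi\ne\emptyset),\qquad u_\emptyset=0,\quad u_1=1,
\end{align}
in formal power series $\kappa=1+O(h)$ and $u_\pi=O(h^{|\pi|-1})$. The operator $P$ preserves this order of vanishing. So at order $h^k$ only the equations with $|\pi|\le k+1$ matter. For $|\pi|\ge2$ we have $W_\pi\ne1$. The equation at $\pi$ then determines the coefficient of $h^k$ in $u_\pi$ from lower orders and from larger partitions. After that, the equation at $\pi=(1)$ determines the coefficient of $h^k$ in $\kappa$.

We check that $\kappa$ is the asymptotic series of $1/E$. Truncate $u$ and $\kappa$ after order $h^k$, where $k\ge m$. Let $s$ be the restriction of $(I-P)^mu-\kappa Wu$ to $n\ne0$. It is $O(h^{k+1})$ pointwise and supported in $\{|n|_1\le k+1+m\}$, so $\|s\|^2=O(h^{k+1-m})$. With $G=(I-P)^{-m}$, the operator $G-\gamma_m^{-1}G\Pi_0G$ annihilates $\one_0$, maps $(I-P)^mu$ to $u$, and has the same matrix as $I+B$ off the origin. So $y=W^{1/2}u$ satisfies
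$$\|y-\kappa Ty\|=\|W^{1/2}(I+B)s\|\le C\|s\|,\qquad \|y\|\ge1 .$$
On invariant functions $\Pi$ has rank one. By the min-max principle, $E$ is the only spectral point of $T$ on that subspace above $\|D\|$. As $\kappa\to1$, \eqref{sep} gives $|\kappa^{-1}-E|=O(h^{(k+1-m)/2})$. Since $k$ is arbitrary, the two series coincide.

For $m=1$, the recursion gives
\begin{gather*}
u_{11}=4h+20h^2+\tfrac{436}3h^3+\cdots,\qquad u_2=\tfrac43h+\tfrac{64}9h^2+\cdots,\\
u_{111}=18h^2+198h^3+\cdots,\qquad u_{21}=\tfrac{20}3h^2+\cdots,\qquad u_{1111}=96h^3+\cdots .
\end{gather*}
The equation \eqref{formal} at $\pi=(1)$ then reads
$$\kappa=1-(1-2h)u_{11}-hu_2=1-4h-\tfrac{40}3h^2-\tfrac{1012}9h^3+\cdots .$$
Multiplying by $2d$, we obtain the stated expansion of $\Cc_{1,d}$. Its first three terms agree with \cite{L1}. \qed

\end{document}
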